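\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\En}{\mathcal{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathcal{NP}}

\title{The Complexity of Throughput Maximization\\ in the Speed-Scaling Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A processor of variable speed has to complete as many as possible of $n$ preemptive jobs, each between its release date and its deadline, with a given budget of energy. Angel, Bampis and Chau solved this problem in $O(n^6L^9P^9)$ time, where $L$ is the span of the instance and $P$ is its total work, and asked whether it can be solved in polynomial time. We prove that it is $\NP$-hard for every rational exponent $\alpha>1$ of the power function. This holds when all the jobs have unit work, and also when $L\le n$. We then give an exact algorithm running in $O(n^7L^3P^2)$ time, and a polynomial time algorithm that respects the budget and completes at least $\OPT-1$ jobs. For the weighted version we give a polynomial time approximation scheme that respects the budget. The exponent of its running time is $O(1/\varepsilon)$, which is optimal under the Exponential Time Hypothesis.
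\end{abstract}

\section{Introduction}

In the speed-scaling model of Yao, Demers and Shenker \cite{YDS95}, a processor running at speed $s\ge0$ executes $s$ units of work and consumes $s^\alpha$ units of energy per unit of time. We study throughput maximization in this model, for a fixed rational constant $\alpha>1$.

An instance consists of a rational budget $E>0$ and a set $J=\{J_1,\dots,J_n\}$ of jobs. Job $J_j$ has an integer processing requirement (work) $p_j\ge1$, an integer release date $r_j$ and an integer deadline $d_j>r_j$. We call $[r_j,d_j]$ its \emph{window}. There is one processor, and preemption is allowed. The goal is to complete the largest number of jobs inside their windows with energy at most $E$. This problem is denoted by $1|pmtn,r_j,E|\sum U_j$. In the weighted version $1|pmtn,r_j,E|\sum w_jU_j$, job $J_j$ has a positive integer weight $w_j$, and the total weight of the completed jobs is maximized.

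We write $\OPT$ for the optimal throughput and $N$ for the length of the input in binary. We assume that $\min_j r_j=0$, and we set $L=\max_j d_j$, $P=\sum_j p_j$ and $W=\sum_j w_j$.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Question & Previous work & This paper\\
\hline\hline
Complexity, unweighted & open \cite{ABC14} & $\NP$-hard for $p_j=1$, and for $L\le n$\\
\hline
Exact, unweighted & $O(n^6L^9P^9)$ \cite{ABC14} & $O(n^7L^3P^2)$\\
Exact, weighted & $O(n^2W^4L^9P^9)$ \cite{ABC14} & $O(n^5W^2L^3P^2)$\\
\hline
Approximation, unweighted & constant ratio, energy $(1+\varepsilon)E$ \cite{ABCT14} & $\OPT-1$, energy $E$\\
Approximation, weighted & constant ratio, energy $(1+\varepsilon)E$ \cite{ABCT14} & $(1-\varepsilon)\OPT$, energy $E$\\
\hline
\end{tabular}
\caption{Preemptive throughput maximization with arbitrary windows}
\label{fig:summary}
\end{figure}

\subsection{Related Works and our Contribution}

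At fixed speed, the unweighted problem is polynomial, as shown by the dynamic programs of Lawler \cite{Lawler90} and Baptiste \cite{B99}. The weighted problem has a pseudo-polynomial algorithm \cite{Lawler90} and an FPTAS \cite{PW07}.

With speed scaling, Angel, Bampis, Chau and Letsios \cite{ABCL13} solved the unweighted problem in polynomial time on \emph{agreeable} instances, in which $r_i\le r_j$ if and only if $d_i\le d_j$. They also showed that the weighted problem is $\NP$-hard. Angel, Bampis and Chau \cite{ABC14} gave pseudo-polynomial algorithms for arbitrary windows, and a polynomial algorithm for unweighted jobs of equal work when preemption is forbidden. They left open the complexity of the unweighted preemptive problem. Angel, Bampis, Chau and Thang \cite{ABCT14} obtained a $2(\alpha+1)$-approximation with energy $(1+\varepsilon)E$ for the weighted problem, even on unrelated machines; on one machine their analysis gives the factor $2\alpha$. Antoniadis et al.\ \cite{AHOV13} gave an FPTAS for a related knapsack problem with convex costs and no windows.

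We answer the question of \cite{ABC14} and determine how well the problem can be approximated (see Figure~\ref{fig:summary}).

First, the unweighted problem is $\NP$-hard. It is hard for jobs of unit work, even if the instance becomes agreeable when a single job is deleted (Theorem~\ref{thm:unit}). Hence the polynomial case of \cite{ABCL13} is lost by adding one job, and the polynomial case of \cite{ABC14} is lost by allowing preemption. The problem is also hard when $L\le n$ (Theorem~\ref{thm:short}). So, unless $\mathcal P=\NP$, neither $L$ nor $P$ can be replaced by its logarithm in a pseudo-polynomial running time.

Second, we improve both preemptive algorithms of \cite{ABC14} by a factor of at least $L^6P^6$ (Theorem~\ref{thm:exact}; note that $n\le P$ and $n\le W$). We decompose a schedule around the job of latest deadline, as in \cite{Lawler90,B99,ABC14}, and we record the room left for later jobs, as Lawler does. The gain comes from measuring this room in work rather than in time, so that no speed has to be guessed.

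Third, the same decomposition gives approximation algorithms. In the unweighted case we can complete, in polynomial time, either $\OPT$ jobs with energy $(1+\varepsilon)E$ or $\OPT-1$ jobs with energy $E$ (Theorem~\ref{thm:add}). For arbitrary weights we reach $(1-\varepsilon)\OPT$ with energy $E$ in time $N^{O(1/\varepsilon)}$ (Theorem~\ref{thm:ptas}). This scheme uses two classical devices, guessing the heaviest jobs \cite{Sahni75} and rounding the weights (as in \cite{PW07}). Under the Exponential Time Hypothesis (ETH), the exponent cannot be lowered to $o(1/\varepsilon)$ (Theorem~\ref{thm:eth}).

Section~\ref{sec:prelim} collects properties of minimum energy schedules. Sections~\ref{sec:hard}, \ref{sec:exact} and~\ref{sec:approx} contain the hardness results, the exact algorithm and the approximation algorithms. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

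The jobs are numbered so that $d_1\le\dots\le d_n$. For $S\subseteq J$, let $p(S)$ and $w(S)$ be its total work and weight. Let $\En(S)$ be the minimum energy needed to complete all the jobs of $S$, and let $s_S(\cdot)$ be the speed function of a schedule attaining it. By convexity, a job of work $p$ that is executed during a total time $x$ consumes at least $p^\alpha x^{1-\alpha}$, with equality at constant speed. In particular, every completed job consumes at least $L^{1-\alpha}$.

\begin{definition}
Let $\Omega$ be the set of all release dates and deadlines. An \emph{elementary interval} is an interval between two consecutive points of $\Omega$. For $s,t\in\Omega$, let $J(k,s,t)=\{J_j : j\le k,\ s\le r_j<t\}$.
\end{definition}

\begin{theorem}[\cite{YDS95,BKP07}]\label{thm:yds}
In every minimum energy schedule of a set of jobs with positive real works, the following hold up to a set of times of measure zero.
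\begin{enumerate}
\setlength{\itemsep}{0pt}
\item The speed is constant on each elementary interval.
\item Each job is executed at a single speed, which is the lowest speed of the processor in its window.
\end{enumerate}
For rational data the speeds are rational, and they can be computed in polynomial time.
\end{theorem}

The next lemma already appears, in essence, in \cite{ABC14}.

\begin{lemma}\label{lem:speed}
Let $S\subseteq J$, let $\sigma>0$ be a value of $s_S$, and let $\ell(\sigma)$ be the total time spent at speed $\sigma$. Then $\ell(\sigma)\in\{1,\dots,L\}$ and $\sigma\ell(\sigma)$ is an integer.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:yds}, this time is a union of elementary intervals, and the work done in it is the work of a set of entire jobs.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $H\subseteq S\subseteq J$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item On every elementary interval, $s_H\le s_S$.
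\item If $H\ne S$, then some job $J_j\in S\setminus H$ satisfies
\[
\En(S\setminus\{J_j\})-\En(H)\le\Big(1-\frac1{\alpha n}\Big)\big(\En(S)-\En(H)\big).
\]
\end{enumerate}
\end{lemma}

When $\alpha$ is not an integer, $\En(H)$ is a sum of radicals. Our approximation algorithms compare it exactly with $E$ only for small sets $H$.

\begin{lemma}\label{lem:compare}
For $H\subseteq J$, one can decide whether $\En(H)\le E$ with $2^{O(|H|)}N^{O(1)}$ bit operations.
\end{lemma}

\section{The complexity of the unweighted case}\label{sec:hard}

Both reductions use the same idea. The instance offers many local choices, each of which trades energy against time. Jobs with a long window use whatever time is left. We tune the choices so that they are all equally good to first order. What remains is a second order term, which vanishes only if the time left has exactly a prescribed value.

\begin{definition}
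For $x>0$, let $h(x)=x^{1-\alpha}+(\alpha-1)x-\alpha$.
\end{definition}

We have $h(1)=h'(1)=0$ and $h''(x)=\alpha(\alpha-1)x^{-\alpha-1}$. So $h$ is non-negative, strictly convex, decreasing on $(0,1]$ and increasing on $[1,\infty)$. Since $h''$ is bounded away from zero on $(0,2]$, we can fix a rational constant $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:kappa}
\kappa\le\min\{\alpha-1,\ -h'(0.96),\ h(0.8)/2\},\qquad h(x)\ge\kappa\min\{|x-1|,1\}^2\quad\text{for all }x>0 .
\end{equation}
The function $h$ is related to the energy of a job by the identity
\begin{equation}\label{eq:id}
p^\alpha x^{1-\alpha}+(\alpha-1)x=\alpha p+p\,h(x/p).
\end{equation}

In this section we may assume that a schedule executes only the jobs that it completes, each at constant speed. We denote by $x_j$ the processing time of $J_j$, and by $\iota=L-\sum_jx_j\ge0$ the idle time.

Each reduction builds jobs with rational data, a target $u$, and two thresholds $E_1<E_2$. For a yes-instance, some $u$ jobs can be completed with energy at most $E_1$. For a no-instance, any $u$ jobs need energy at least $E_2$. The thresholds can be computed to polynomially many bits, and $\log(1/(E_2-E_1))$ is polynomially bounded. This is enough. Indeed, multiplying all the times by a common denominator $D$ multiplies all the energies by $D^{1-\alpha}$, and multiplying all the works by $D$ multiplies them by $D^\alpha$. After making the data integral in this way, we compute in polynomial time a rational budget strictly between the two scaled thresholds.

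\subsection{Unit processing requirements}

In the problem {\sc Choice Sum}, we are given an integer $T\ge1$ and non-empty sets $V_1,\dots,V_k\subseteq\{0,\dots,T\}$. We are asked whether there are $v_i\in V_i$ with $\sum_iv_i=T$. It contains {\sc Subset Sum} \cite{GJ79}, which is the case where each $V_i$ consists of $0$ and one other number.

\begin{prop}\label{prop:unit}
{\sc Choice Sum} reduces in polynomial time to deciding whether $\OPT\ge2k+1$ in an unweighted instance with $p_j=1$ for all $j$. This instance becomes agreeable when one job is deleted.
\end{prop}

\begin{proof}
Let $\Lambda=h(0.7)+h(0.9)$ and $\mu=h(0.5)$. By convexity, $h(x)\le2(1-x)\mu$ on $[0.5,1]$. Hence $\Lambda\le4\mu/5$ and $\kappa\le\mu/5$. By strict convexity, $h(0.65)+h(0.95)>\Lambda$. So we can fix a rational constant $\gamma\in(0,0.01]$ with $h(0.65)+h(0.95+\gamma)\ge\Lambda$. Set
\[
\delta=\frac{\gamma}{kT},\qquad \Gamma=\frac{\kappa\delta^2}{4},\qquad \rho=\frac{\Gamma}{4k}.
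\]
Let $v\in\bigcup_iV_i$. As $0\le\delta v\le\gamma$, the function $a\mapsto h(a)+h(1.6+\delta v-a)$ is at least $\Lambda$ at $0.65$ and at most $\Lambda$ at $0.7$. Its derivative on $[0.65,0.7]$ is bounded by a constant. By bisection, we find in polynomial time rationals $a_v\in[0.65,0.7]$ and $b_v\in[0.9,0.96]$ with
\begin{equation}\label{eq:ab}
a_v+b_v=1.6+\delta v,\qquad |h(a_v)+h(b_v)-\Lambda|\le\rho .
\end{equation}

Let $o_i=(i-1)(1.6+\delta T)$ and $L=1.6k+\delta T+1$. We create the following jobs of unit work:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item for each $i\le k$, an \emph{anchor} with window $[o_i,\,o_i+1]$;
\item for each $i\le k$ and $v\in V_i$, an \emph{option} with window $[o_i+b_v,\ o_i+b_v+a_v]$;
\item one \emph{long job} with window $[0,L]$.
\end{itemize}
The anchor and the options of index $i$ form the $i$-th \emph{group}. Their windows lie in $[o_i,o_{i+1}]$, and $o_{k+1}=1.6k+\gamma<L$. By \eqref{eq:id}, a schedule of $2k+1$ jobs has energy $\alpha(2k+1)-(\alpha-1)L+X$, where
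\[
X=\sum_jh(x_j)+(\alpha-1)\iota .
\]
It is therefore enough to separate the values of $X$.

We need one inequality. Let $x,y>0$ satisfy $x\le a_v$ and $\xi:=a_v+b_v-x-y\ge0$. The tangents of $h$ at $a_v$ and $b_v$, together with \eqref{eq:kappa} and \eqref{eq:ab}, give
\begin{equation}\label{eq:tangent}
\begin{aligned}
h(x)+h(y)&\ge h(a_v)+h(b_v)+\big(h'(b_v)-h'(a_v)\big)(a_v-x)-h'(b_v)\,\xi\\
&\ge\Lambda-\rho+\kappa\xi .
\end{aligned}
\end{equation}

\textbf{For a yes-instance, some schedule of $2k+1$ jobs has $X\le k\Lambda+\Gamma/4$.}

Let $\sum_iv_i=T$. In group $i$, execute the anchor during $[o_i,o_i+b_{v_i}]$ and the option $v_i$ during its whole window. The time left is $L-\sum_i(1.6+\delta v_i)=1$, and we give it to the long job. Since $h(1)=0$, we get $X\le k(\Lambda+\rho)$.

\medskip
\textbf{For a no-instance, every schedule of $2k+1$ jobs has $X\ge k\Lambda+3\Gamma/4$.}

Let $n_i$ be the number of scheduled jobs of group $i$, and let $X_i$ be the sum of $h(x_j)$ over these jobs. Call the group \emph{regular} if these jobs are the anchor and exactly one option $v_i$. In that case the option runs for at most $a_{v_i}$, and the two jobs together run for $a_{v_i}+b_{v_i}-\xi_i$ with $\xi_i\ge0$. By \eqref{eq:tangent},
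\begin{equation}\label{eq:reg}
X_i\ge\Lambda-\rho+\kappa\xi_i .
\end{equation}
We claim that a group which is not regular satisfies
\begin{equation}\label{eq:irreg}
X_i\ge(n_i-1)\mu\ge\Lambda+(n_i-2)\mu+\mu/5 .
\end{equation}
The second inequality is $\Lambda\le4\mu/5$. The first one is trivial if $n_i\le1$. Otherwise at least $\max\{2,n_i-1\}$ options are scheduled, all inside $[o_i+0.9,o_i+1.61]$. Their mean processing time is less than $0.5$, so by Jensen's inequality they contribute at least $\mu$ each on average. This proves \eqref{eq:irreg}.

Suppose that some group is not regular. Since $\sum_i(n_i-2)\ge0$, summing \eqref{eq:reg} and \eqref{eq:irreg} gives $X\ge k(\Lambda-\rho)+\mu/5\ge k(\Lambda-\rho)+\Gamma$.

Suppose now that all the groups are regular. Then the long job is scheduled, and its processing time is
\[
z=1+\delta\Big(T-\sum_iv_i\Big)+\sum_i\xi_i-\iota .
\]
As $\sum_iv_i\ne T$, we have $|z-1|\ge\delta/2$ or $\sum_i\xi_i+\iota\ge\delta/2$. By \eqref{eq:kappa} and \eqref{eq:reg},
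\[
X\ge k(\Lambda-\rho)+h(z)+\kappa\Big(\sum_i\xi_i+\iota\Big)\ge k(\Lambda-\rho)+\Gamma .
\]
In both cases $X\ge k\Lambda+3\Gamma/4$.

\medskip
\textbf{Without the long job, the instance is agreeable.}

The groups follow each other in time. In a group, the anchor has strictly the smallest release date and the smallest deadline. Consider two options $v<v'$. The deadline of $v$ is the smaller one. If $a_v\le a_{v'}$, then \eqref{eq:tangent} for $v'$ with $(x,y)=(a_v,b_v)$ gives $\Lambda+\rho\ge\Lambda-\rho+\kappa\delta$, which is false. So $a_v>a_{v'}$, and $b_v<b_{v'}$ by \eqref{eq:ab}.
\end{proof}

We have proved the following.

\begin{theorem}\label{thm:unit}
For every rational $\alpha>1$, the problem $1|pmtn,r_j,p_j=1,E|\sum U_j$ is $\NP$-hard, even on instances that become agreeable when one job is deleted.
\end{theorem}

The target $2k+1$ does not depend on the sizes of the sets $V_i$. This gives a lower bound for approximation schemes.

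\begin{theorem}\label{thm:eth}
Assume ETH, and let $f$ be any function. No algorithm finds a schedule of energy at most $E$ and throughput at least $(1-\varepsilon)\OPT$ in time $f(1/\varepsilon)N^{o(1/\varepsilon)}$, even for unit works and unit weights.
\end{theorem}
\begin{proof}
Under ETH there is $c>0$ such that {\sc Subset Sum} on $m$ numbers of $O(m)$ bits cannot be solved in $O(2^{cm})$ time. This follows from the sparsification lemma \cite{IPZ01} and the textbook reduction from {\sc 3-Sat}.

Fix a constant $k$. Split the $m$ numbers into $k$ parts of size at most $\lceil m/k\rceil$, and let $V_i$ be the set of subset sums of the $i$-th part that do not exceed the target. Proposition~\ref{prop:unit} builds an equivalent scheduling instance in time $2^{O(m/k)}m^{O(1)}$, where the constants in the exponents do not depend on $k$. For $\varepsilon=1/(2k+2)$ we have $(1-\varepsilon)(2k+1)>2k$, so the supposed algorithm decides whether $\OPT\ge2k+1$. If $k$ is large enough, the total time is $O(2^{cm})$, a contradiction.
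\end{proof}

\subsection{Short span}

An instance is \emph{laminar} if any two windows are nested or have disjoint interiors.

\begin{theorem}\label{thm:short}
For every rational $\alpha>1$, the problem $1|pmtn,r_j,E|\sum U_j$ is $\NP$-hard on laminar instances with $L\le n$.
\end{theorem}
\begin{proof}
Take an instance of {\sc Subset Sum} with positive integers $v_1,\dots,v_m$ of sum $V$ and a target $1\le T\le V$. Put $v_{m+1}=\dots=v_{2m}=0$. The question is whether some $A\subseteq\{1,\dots,2m\}$ has $|A|=m$ and $v(A):=\sum_{i\in A}v_i=T$.

Let $\beta=h(0.8)$, fix a rational constant $\gamma\in(0,0.1]$ with $\alpha\gamma\le\beta/2$, and set
\[
\delta=\frac\gamma V,\qquad\Gamma=\kappa\Big(\frac{\delta}{8m}\Big)^2,\qquad\rho=\frac{\Gamma}{8m}.
\]
For $i=1,\dots,2m$, we create a group of two jobs:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item a \emph{wide job} with window $[2i-2,2i]$ and work $g_i=2-\delta v_i$;
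\item a \emph{narrow job} with window $[2i-2,2i-1]$ and a rational work $f_i\ge1$ such that
\[
|f_i^\alpha+\alpha-1-\alpha g_i|\le\rho .
\]
\end{itemize}
Such an $f_i$ exists because $g_i>1$, and it is found by bisection. We add $m$ \emph{long jobs} with window $[0,4m]$ and work $1+\delta T/m$, each forming a group by itself. The instance is laminar, with $n=5m$ and $L=4m$. Its times are integers, so only the works will be scaled. The target is $u=3m$, the number of groups.

Let the \emph{cost} of a scheduled job be the left hand side of \eqref{eq:id}. Let $Y$ be the sum of the costs plus $(\alpha-1)\iota$. The energy of the schedule is $Y-(\alpha-1)L$. Let the \emph{price} of group $i$ be $\alpha g_i$, and let the price of the group of a long job be $\alpha(1+\delta T/m)$. Every price is at most $2\alpha$, and we denote their sum by $Y^*$. Finally, let the \emph{nominal time} $t_j\in[1,2]$ be $1$ for a narrow job, and be the work of the job otherwise.

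Every scheduled job satisfies
\begin{equation}\label{eq:cost}
\text{cost of }J_j\ \ge\ \text{price of its group}+h(x_j/t_j)-\rho_j ,
\end{equation}
where $\rho_j=\rho$ for a narrow job and $\rho_j=0$ otherwise. For wide and long jobs this follows from \eqref{eq:id}, as their works are at least $1$. A narrow job has $x_j\le1$, so its cost is
\[
f_i^\alpha+\alpha-1+f_i^\alpha(x_j^{1-\alpha}-1)+(\alpha-1)(x_j-1)\ \ge\ \alpha g_i-\rho+h(x_j).
\]
Moreover, if exactly one job is taken from every group, and $A$ is the set of indices of the wide jobs taken, then
\begin{equation}\label{eq:nominal}
\sum_jt_j-L=|A|-m+\delta\big(T-v(A)\big).
\end{equation}

\textbf{For a yes-instance, some schedule of $3m$ jobs has $Y\le Y^*+\Gamma/4$.}

Let $A$ be a solution. Take the wide job for $i\in A$, the narrow job for $i\notin A$, and all the long jobs. Give every job its nominal time. By \eqref{eq:nominal}, the long jobs exactly fill the time left by the others. Hence $Y\le Y^*+2m\rho$.

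\medskip
\textbf{For a no-instance, every schedule of $3m$ jobs has $Y\ge Y^*+3\Gamma/4$.}

Let $\nu$ be the number of groups with two scheduled jobs. It is also the number of groups with no scheduled job. If both jobs of group $i$ are scheduled, then the wide one runs for at most $1.5$ or the narrow one runs for at most $0.5$. As $g_i\ge1.9$, one of them has $x_j/t_j\le0.8$. By \eqref{eq:cost}, their total cost exceeds the price of the group by at least $\alpha g_i+\beta-\rho\ge2\alpha+\beta/2-\rho$. An empty group saves at most $2\alpha$. So $Y\ge Y^*-2m\rho+\nu\beta/2$. This is enough if $\nu\ge1$, since $\beta/2\ge\kappa\ge\Gamma$.

If $\nu=0$, then \eqref{eq:cost} gives
\[
Y\ge Y^*-2m\rho+\sum_jh(x_j/t_j)+(\alpha-1)\iota .
\]
The set $A$ is not a solution, and $\delta|T-v(A)|\le0.1$. So \eqref{eq:nominal} has absolute value at least $\delta$. Since $L=\sum_jx_j+\iota$, one of the $3m+1$ numbers $\iota$ and $|x_j-t_j|$ is at least $\delta/(4m)$. By \eqref{eq:kappa} and $t_j\le2$, we get $Y\ge Y^*-2m\rho+\Gamma$.
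\end{proof}

\section{The exact algorithm}\label{sec:exact}

We describe a schedule by the amount of work that the processor can do in each elementary interval. The room reserved for jobs of later deadline is represented by one artificial job, the \emph{filler}.

\begin{definition}
A \emph{cell} is a tuple $C=(k,s,\tau,t)$ with $0\le k\le n$ and $s\le\tau\le t$ in $\Omega$. Consider a set $S\subseteq J(k,s,t)$, a \emph{capacity} $c_I\ge0$ for each elementary interval $I\subseteq[s,t]$, and a real $q\ge0$. An \emph{allocation} distributes
\begin{itemize}
\setlength{\itemsep}{0pt}
\item the work of each $J_j\in S$ among the elementary intervals in $[r_j,\min\{d_j,t\}]$, and
\item $q$ units of filler among the elementary intervals in $[\tau,t]$,
\end{itemize}
so that each $I$ receives at most $c_I$. If an allocation exists, then $(S,c,q)$ is a \emph{solution} of $C$. Its weight is $w(S)$, and its energy is $\sum_Ic_I^\alpha|I|^{1-\alpha}$.
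\end{definition}

Note that $\tau=t$ forces $q=0$. Running at speed $c_I/|I|$ in each $I$ turns an allocation into a schedule whose energy is at most that of the solution. Conversely, by convexity, a schedule gives a solution of no larger energy. Hence $\En(S)$ is the least energy of a solution $(S,c,0)$ of the \emph{root} cell $R=(n,0,L,L)$.

\begin{definition}
Let $C=(k,s,\tau,t)$ be a cell.
\begin{itemize}
\item $C$ is \emph{empty} if $s=t$. Its only solution has $S=\emptyset$ and $q=0$.
\item $C$ has \emph{type A} if $s<t$, and $k=0$ or $d_k<t$. We denote by $I_C=[t^-,t]$ its last elementary interval, and we set $C^-=(k,s,\min\{\tau,t^-\},t^-)$.
\item $C$ has \emph{type B} if $s<t$, $k\ge1$ and $d_k\ge t$. We set $C^0=(k-1,s,\tau,t)$. If $s\le r_k<t$, let $\tau_1=\min\{\tau,r_k\}$ and $\tau_2=\max\{\tau,r_k\}$. The \emph{split points} of $C$ are then the points $z\in\Omega\cap[s,\tau_2]$, and we set
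\[
C'_z=(k-1,s,\min\{\tau_1,z\},z),\qquad C''_z=(k-1,z,\tau_2,t).
\]
If $r_k\notin[s,t)$, there are no split points.
\end{itemize}
\end{definition}

In a cell of type B with split points, $J_k$ and the filler both have deadline $t$. We write $\bar q$ for the work of the one that is released later. That is, $\bar q=p_k$ if $\tau\le r_k$, and $\bar q=q$ otherwise. When we pass to a smaller cell, capacities are restricted to its intervals.

\begin{prop}\label{prop:split}
Let $C=(k,s,\tau,t)$, $S\subseteq J(k,s,t)$ and $q\ge0$. The triple $(S,c,q)$ is a solution of $C$ if and only if the condition below that applies to it holds.
\begin{enumerate}
\item ($C$ has type A.) There is a solution $(S,c,q_1)$ of $C^-$ with $q=q_1+q_2$, where $0\le q_2\le c_{I_C}$, and $q_2=0$ if $\tau=t$.
\item ($C$ has type B and $J_k\notin S$.) The triple is a solution of $C^0$.
\item ($C$ has type B and $J_k\in S$.) There are a split point $z$, a solution $(S_1,c,q_1)$ of $C'_z$ and a solution $(S_2,c,q_2)$ of $C''_z$ such that
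\[
S=S_1\cup S_2\cup\{J_k\},\qquad q_1+q_2=q+p_k,\qquad q_2\ge\bar q .
\]
\end{enumerate}
\end{prop}

\begin{proof}
In case 1, every job of index at most $k$ has its deadline at or before $t^-$. So $J(k,s,t)=J(k,s,t^-)$, and only the filler can use $I_C$. Case 2 is immediate. We turn to case 3.

\medskip
\textbf{The condition is sufficient.}

The sets $S_1$ and $S_2$ are disjoint and do not contain $J_k$. Put the two allocations side by side. The $q_1$ units of the first filler lie in $[\tau_1,t]$, and the $q_2$ units of the second lie in $[\tau_2,t]$. Of $J_k$ and the filler of $C$, the one released later takes $\bar q$ units of the second filler. The other takes all the remaining units of both fillers.

\medskip
\textbf{The condition is necessary.}

Reallocate the jobs of $S\setminus\{J_k\}$ by the earliest deadline first ({\sc edf}) rule. That is, scan the elementary intervals from left to right, and fill each as much as possible with released and unfinished jobs, in the order of their indices. We use two standard properties of this rule \cite{Horn74}. It meets all the deadlines whenever some allocation does. Before any point of $\Omega$, it places at least as much work as any allocation does. Consequently the unused capacity is at least $q+p_k$ in $[\tau_1,t]$, and at least $\bar q$ in $[\tau_2,t]$.

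Let $z$ be the largest split point such that all the jobs of $S\setminus\{J_k\}$ released strictly before $z$ are finished by $z$. It exists, since $s$ has this property. There is no unused capacity in $[z,\tau_2]$, for otherwise the right end of an elementary interval with unused capacity would be a larger such point. So all the unused capacity of $[\tau_1,t]$ lies in $[\min\{\tau_1,z\},z]$ and in $[\tau_2,t]$. Let $y_1$ and $y_2$ be these two amounts. Then $y_1+y_2\ge q+p_k$ and $y_2\ge\bar q$.

Let $S_1$ consist of the jobs of $S\setminus\{J_k\}$ released strictly before $z$, and let $S_2$ consist of the others. Set $q_2=\min\{y_2,q+p_k\}\ge\bar q$ and $q_1=q+p_k-q_2\le y_1$. The two parts of the {\sc edf} allocation give the required solutions.
\end{proof}

We now restrict the work of the filler to a finite set.

\begin{definition}
For $\ell=1,\dots,L$, let $\Phi_\ell=\{i/\ell : i=0,\dots,\ell P\}$, and let $\Phi=\bigcup_\ell\Phi_\ell$. A pair $(q_1,q_2)$ is \emph{compatible} if both numbers belong to the same set $\Phi_\ell$.
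\end{definition}

For a cell $C$, a weight $u\in\{0,\dots,W\}$ and $q\in\Phi$, we define $G(C,u,q)$ recursively. For an empty cell, it is $0$ if $u=q=0$, and $+\infty$ otherwise. For type A,
\[
G(C,u,q)=\min_{\substack{q_1+q_2=q\\ q_2=0\text{ if }\tau=t}}\Big\{G(C^-,u,q_1)+q_2^\alpha|I_C|^{1-\alpha}\Big\}.
\]
For type B,
\[
G(C,u,q)=\min\left\{
\begin{aligned}
&G(C^0,u,q)\\
&\min_{\substack{z\text{ split point};\ u_1+u_2=u-w_k\\ q_1+q_2=q+p_k;\ q_2\ge\bar q}}\big\{G(C'_z,u_1,q_1)+G(C''_z,u_2,q_2)\big\}.
\end{aligned}\right.
\]
In both formulas, $(q_1,q_2)$ ranges over compatible pairs only. Each step decreases $k$ or $t$ and increases neither, so the recursion is well founded.

\begin{prop}\label{prop:G}
One has $G(R,u,0)=\min\{\En(S) : S\subseteq J,\ w(S)=u\}$.
\end{prop}

\begin{proof}
\textbf{We first show that $G(R,u,0)$ is at least this minimum.}

By Proposition~\ref{prop:split} and induction, every finite value $G(C,u,q)$ is the energy of a solution of $C$ with weight $u$ and filler $q$.

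\medskip
\textbf{We now show that $G(R,w(S^*),0)\le\En(S^*)$ for every $S^*\subseteq J$.}

Let $c^*_I$ be the work done in $I$ by a minimum energy schedule of $S^*$. Apply Proposition~\ref{prop:split} recursively to the solution $(S^*,c^*,0)$ of $R$. We obtain a tree whose nodes are solutions $(S,c^*,q)$ of cells. All the fillers are at most $\sum_Ic^*_I\le P$.

Call a solution \emph{minimal} if it has least energy among the solutions of its cell with the same $S$ and $q$. The root is minimal. The children of a minimal node are minimal, because cheaper capacities for a child give cheaper capacities for its parent. So every node is minimal. In particular, $q_2=c^*_{I_C}$ at each node of type A.

Every allocation of a minimal solution uses all the capacity. It therefore gives a minimum energy schedule for the instance formed by $S$, with deadlines cut at $t$, and by the filler if $q>0$. By Theorem~\ref{thm:yds}, we have the following property.
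\begin{itemize}
\item[P1)] In every allocation of a node, each job, and the filler, runs at a single speed.
\end{itemize}
Suppose that the filler of a node is positive and runs at speed $\sigma$. This is a value of $s_{S^*}$. The work done at speed $\sigma$ in $[s,t]$ is an integer multiple of $\sigma$. By P1, it is also equal to $q$ plus an integer. Lemma~\ref{lem:speed}, applied to $S^*$, gives a second property.
\begin{itemize}
\item[P2)] If the filler of a node runs at speed $\sigma$, then $q\in\Phi_{\ell(\sigma)}$.
\end{itemize}

We claim that every pair $(q_1,q_2)$ in the tree is compatible. Fix allocations of the children, and combine them into an allocation of the parent as in the proof of Proposition~\ref{prop:split}. If $q_i>0$, its units run at a single speed $\sigma_i$, and $q_i\in\Phi_{\ell(\sigma_i)}$. This follows from P1 and P2, except for $q_2$ at a node of type A, where $q_2=\sigma_2|I_C|$. So the claim holds if one of the two numbers is zero, or if $\sigma_1=\sigma_2$.

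Suppose that both are positive and $\sigma_1\ne\sigma_2$. At a node of type A this contradicts P1 for the filler. At a node of type B, the $q_1+q_2$ units are shared between $J_k$ and the filler, and each of them has a single speed. So $J_k$ takes exactly one of the two parts. One of $q_1,q_2$ is then the integer $p_k$, which belongs to every $\Phi_\ell$. This proves the claim.

Hence all the steps of the tree are allowed in the recurrence. By induction from the leaves, $G(C,w(S),q)$ is at most the energy of the corresponding node. At the root, this is the required inequality.
\end{proof}

In the next theorem, evaluating, adding and comparing energies count as unit operations, as they do in the bounds of \cite{ABC14}. For integer $\alpha$, all the values are rationals of length polynomial in $N$.

\begin{theorem}\label{thm:exact}
The weighted problem can be solved in $O(n^5W^2L^3P^2)$ time and $O(n^4WL^2P)$ space. In particular, the unweighted problem can be solved in $O(n^7L^3P^2)$ time.
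\end{theorem}
\begin{proof}
By Proposition~\ref{prop:G}, $\OPT=\max\{u : G(R,u,0)\le E\}$, and an optimal set of jobs is found by backtracking. There are $O(n^4)$ cells, and $|\Phi|=O(L^2P)$. The number of compatible pairs is at most $\sum_\ell(\ell P+1)^2=O(L^3P^2)$. To process a cell, we enumerate the $O(n)$ split points, the $O(W^2)$ pairs of weights and the compatible pairs. Each combination determines $u$ and $q$, so it updates at most one entry. In the unweighted case, $W=n$.
\end{proof}

\section{The approximation algorithms}\label{sec:approx}

We now exchange the roles of the energy and the filler: we discretize the energy, and we maximize the filler. All the algorithms of this section run in the bit model, for every rational $\alpha>1$. In the next two propositions, weights are allowed to be zero.

Suppose that each elementary interval $I$ has a list of rational capacities $c_I(1),\dots,c_I(B)$. Choosing $c_I(b)$ costs $b$ \emph{tokens}.

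\begin{definition}
For $0\le b\le B$, let $F(C,u,b)$ be the largest $q$ such that $C$ has a solution $(S,c,q)$ of weight $u$ whose capacities are chosen from the lists at a total cost of $b$ tokens. If there is no such solution, let $F(C,u,b)=-\infty$.
\end{definition}

\begin{prop}\label{prop:F}
For an empty cell, $F(C,u,b)$ is $0$ if $u=b=0$, and $-\infty$ otherwise. For type A,
\[
F(C,u,b)=\max_{1\le b'\le b}\big\{F(C^-,u,b-b')+\mathbf 1_{\tau<t}\,c_{I_C}(b')\big\}.
\]
For type B, $F(C,u,b)$ is the maximum of $F(C^0,u,b)$ and of the values
\[
\begin{cases}
y_1+y_2-p_k&\text{if }\tau\le r_k\text{ and }y_2\ge p_k,\\
\min\{y_2,\ y_1+y_2-p_k\}&\text{if }\tau>r_k\text{ and }y_1+y_2\ge p_k.
\end{cases}
\]
Here $y_1=F(C'_z,u_1,b_1)$ and $y_2=F(C''_z,u_2,b_2)$ range over the finite values with $z$ a split point, $u_1+u_2=u-w_k$ and $b_1+b_2=b$. The table can be computed with $O(n^5(W+1)^2B^2)$ additions and comparisons.
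\end{prop}
\begin{proof}
A solution remains a solution when its filler is decreased. So the possible fillers for $(C,u,b)$ form the interval $[0,F(C,u,b)]$. The formula for type A now follows from Proposition~\ref{prop:split}.

For type B, there are $q_1\in[0,y_1]$ and $q_2\in[0,y_2]$ with $q_1+q_2=q+p_k$ and $q_2\ge\bar q$ if and only if $q+p_k\le y_1+y_2$ and $\bar q\le y_2$. The displayed value is the largest $q\ge0$ satisfying these two inequalities, when there is one.

The table has $O(n^4(W+1)B)$ entries, and each takes $O(n(W+1)B)$ operations.
\end{proof}

Each finite entry is a sum of at most $2n$ capacities minus the work of some jobs, so the numbers keep polynomial length.

A few heavy jobs may consume almost the whole budget. For this reason we use the tokens to measure only the energy spent in excess of the optimal schedule of a given set $H$.

\begin{prop}\label{prop:excess}
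Let $H\subseteq J$ and rationals $\Delta_0>0$ and $\eta\in(0,1)$ be given, with $\Delta:=E-\En(H)\ge\Delta_0$. In time polynomial in $N$, $W$, $1/\eta$ and the lengths of $\Delta_0$ and $\eta$, one can compute a schedule of energy at most $E$ whose weight is at least
\[
\max\big\{w(S) : H\subseteq S\subseteq J,\ \En(S)-\En(H)\le(1-\eta)\Delta\big\}.
\]
\end{prop}
\begin{proof}
Let $B=\lceil4n/\eta\rceil$ and $\lambda=\Delta/B$. For $S\subseteq J$, write $e_I(S)=\int_Is_S^\alpha$. For every $I$ and $b=1,\dots,B$, compute a dyadic rational $c_I(b)\ge0$ such that
\[
e_I(H)+(b-1)\lambda\ \le\ c_I(b)^\alpha|I|^{1-\alpha}\ \le\ e_I(H)+b\lambda .
\]
Since $\lambda\ge\Delta_0/B$, polynomially many bits of precision suffice. Compute the table $F$. Find the largest $u$ such that $F(R,u,b)$ is finite for some $b\le B$, recover a corresponding solution, and schedule its jobs by {\sc edf}. The energy is at most $\En(H)+B\lambda=E$.

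Now let $S$ be as in the statement, and put
\[
b_I=\Big\lceil\frac{e_I(S)-e_I(H)}{\lambda}\Big\rceil+1 .
\]
By Lemma~\ref{lem:mono}(1), $b_I\ge1$. There are fewer than $2n$ elementary intervals, so $\sum_Ib_I\le(1-\eta)B+4n\le B$. The capacity $c_I(b_I)$ has energy at least $e_I(S)$. Hence it is at least the work done in $I$ by the optimal schedule of $S$. So $F(R,w(S),\sum_Ib_I)$ is finite, and $u\ge w(S)$.
\end{proof}

\begin{theorem}\label{thm:add}
\leavevmode
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item A schedule of weight at least $\OPT$ and energy at most $(1+\varepsilon)E$ can be computed in time polynomial in $N$, $W$ and $1/\varepsilon$. In the unweighted case, this time is polynomial in $N$ and $1/\varepsilon$.
\item In the unweighted case, a schedule of at least $\OPT-1$ jobs and energy at most $E$ can be computed in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
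We use Proposition~\ref{prop:excess} with $H=\emptyset$ and $\Delta_0=E$. For the first statement, take the budget $(1+\varepsilon)E$ and $\eta=\varepsilon/(1+\varepsilon)$. For the second, take the budget $E$ and $\eta=1/(\alpha n)$. If $\OPT\ge1$, then by Lemma~\ref{lem:mono}(2) some set of $\OPT-1$ jobs needs energy at most $(1-\eta)E$.
\end{proof}

By Theorem~\ref{thm:unit}, the loss of one job cannot be avoided unless $\mathcal P=\NP$.

\begin{theorem}\label{thm:ptas}
For arbitrary weights and $\varepsilon\in(0,1)$, a schedule of weight at least $(1-\varepsilon)\OPT$ and energy at most $E$ can be computed in time $n^{O(1/\varepsilon)}N^{O(1)}$.
\end{theorem}
\begin{proof}
Let $K=\min\{n,\lceil1/\varepsilon\rceil\}$, $\eta=1/(\alpha n)$ and $\Delta_0=L^{1-\lceil\alpha\rceil}/2$. The algorithm returns the heaviest of the following schedules.
\begin{enumerate}
\item For each $H\subseteq J$ with $|H|\le K$, test whether $\En(H)\le E$ by Lemma~\ref{lem:compare}. If so, take the optimal schedule of $H$.
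\item For each $H\subseteq J$ with $|H|=K$, estimate $E-\En(H)$ with error at most $\Delta_0/2$. Skip $H$ if the estimate is below $3\Delta_0/2$. Otherwise $E-\En(H)\ge\Delta_0$. Discard the jobs of weight greater than $w(H)$, and replace every other weight by $\lfloor w_j/\omega\rfloor$, where
\[
\omega=\frac{w(H)}{nK(K+1)} .
\]
Take the schedule that Proposition~\ref{prop:excess} gives for this instance and for $H$, $\Delta_0$, $\eta$.
\end{enumerate}
All these schedules respect the budget. The rounded weights sum to at most $n^2K(K+1)$, so the running time is as stated.

Let $S^*$ be an optimal set of jobs. If $|S^*|\le K$, it is found in step 1. Otherwise $K=\lceil1/\varepsilon\rceil$, and we let $H$ consist of the $K$ heaviest jobs of $S^*$. Every job consumes at least $L^{1-\alpha}$, so
\[
E-\En(H)\ge\En(S^*)-\En(H)\ge L^{1-\alpha}\ge2\Delta_0 .
\]
Thus $H$ is not skipped in step 2. Also, no job of $S^*$ is discarded.

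By Lemma~\ref{lem:mono}(2), there is a job $J_j\in S^*\setminus H$ such that $S=S^*\setminus\{J_j\}$ satisfies $\En(S)-\En(H)\le(1-\eta)(E-\En(H))$. By the choice of $H$, $w_j\le\OPT/(K+1)$. The schedule found for $H$ has rounded weight at least that of $S$. So its true weight is at least
\[
w(S)-n\omega\ \ge\ \Big(1-\frac1{K+1}-\frac1{K(K+1)}\Big)\OPT=\Big(1-\frac1K\Big)\OPT\ \ge\ (1-\varepsilon)\OPT.\qedhere
\]
\end{proof}

\section{Conclusion}

Preemptive throughput maximization with a budget of energy is weakly $\NP$-hard, and it stays hard when either the works or the times are small. Within the budget, the unweighted problem can be solved up to one job, which is best possible unless $\mathcal P=\NP$. The weighted problem has an approximation scheme whose exponent is optimal up to a constant factor under ETH. We do not know whether the exponents of $L$ and $P$ in Theorem~\ref{thm:exact} are optimal.

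\newpage
\centerline{\bf\Huge Appendix}

\section*{Proof of Lemma~\ref{lem:mono}}

\begin{proof}
(1) Fix $\theta\ge0$. Let $X$ be the union of the elementary intervals on which $s_H>\theta$, and let $Y$ be the union of those on which $s_S>\theta$. Let $H'$ be the set of jobs of $H$ whose window is contained in $X$ but not in $Y$.

We apply Theorem~\ref{thm:yds} to both schedules. In the schedule of $H$, a job executed in $X\setminus Y$ has speed greater than $\theta$. So its window lies in $X$, and it belongs to $H'$. In the schedule of $S$, a job of $H'$ has speed at most $\theta$, so it is executed entirely in $X\setminus Y$. Therefore
\[
\int_{X\setminus Y}s_H\ \le\ p(H')\ \le\ \int_{X\setminus Y}s_S .
\]
But $s_H>\theta\ge s_S$ on $X\setminus Y$. Hence $X\subseteq Y$. As $\theta$ is arbitrary, $s_H\le s_S$.

(2) Let $\sigma_j$ be the speed of $J_j$ in the schedule of $S$, and let $e_j=p_j\sigma_j^{\alpha-1}$ be its energy. Since $s_S\ge\sigma_j$ on the window of $J_j$, we have $\int s_S^{\alpha-1}s_H\ge\sum_{J_j\in H}e_j$. Also $\int s_S^\alpha=\sum_{J_j\in S}e_j$. By convexity,
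\[
\En(H)=\int s_H^\alpha\ \ge\ \int s_S^\alpha+\alpha\int s_S^{\alpha-1}(s_H-s_S)\ \ge\ \En(S)-\alpha\sum_{J_j\in S\setminus H}e_j .
\]
So some $J_j\in S\setminus H$ has $e_j\ge(\En(S)-\En(H))/(\alpha n)$. Deleting it from the schedule shows that $\En(S\setminus\{J_j\})\le\En(S)-e_j$.
\end{proof}

\section*{Proof of Lemma~\ref{lem:compare}}

\begin{proof}
Let $b$ be the denominator of $\alpha$. By Theorem~\ref{thm:yds}, $\En(H)=\sum_{J_j\in H}p_j\sigma_j^{\alpha-1}$, where the speeds $\sigma_j$ are rationals computable in polynomial time. Each term can be written as $A_j^{1/b}/D_j$, with positive integers $A_j$ and $D_j$ of polynomial length.

Let $D$ be the product of the $D_j$ and of the denominator of $E$. Then $\zeta=D(\En(H)-E)$ is an algebraic integer of degree at most $b^{|H|}$. All its conjugates have absolute value at most $M=DE+D\sum_jA_j\le2^{N^{O(1)}}$. If $\zeta\ne0$, its norm is a non-zero integer, and so $|\zeta|\ge M^{-b^{|H|}}$. Evaluating $\zeta$ to $b^{|H|}N^{O(1)}$ bits therefore decides whether it is negative, zero or positive.
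\end{proof}

\end{document}
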